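# Sharp asymptotics of entanglement heterogeneity in the $l$-bit model of many-body localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the $l$-bit model indicate that the relaxation times of the on-site concurrence have a power-law tail, and that their spatial correlations decay as a stretched exponential. We prove that neither law holds asymptotically in the infinite chain. With $\kappa$ the decay length of the couplings and $n=2\kappa\ln t$, the probability that a relaxation time exceeds $t$ is $t\,(n_*/n)^n e^{o(n)}$, where $n_*$ is explicit. The average concurrence is smaller by a factor $t^{1+o(1)}$. Both therefore decay as $t^{-(2\kappa+o(1))\ln\ln t}$. At the center of the spectrum, the correlation function of the relaxation times decays exponentially, on a length of at most $2\kappa$. The faster-than-power-law decay persists at nonzero energy density, with multi-body couplings, and for multipartite entanglement in any finite block.

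## I. Introduction

Many-body localized (MBL) systems fail to thermalize [1], and are described by quasi-local conserved spins, the $l$-bits [2]. These interact through couplings that fall off exponentially with distance. By time $t$, each $l$-bit is thus dephased by about $2\kappa\ln t$ others. This count underlies the power-law relaxation of coherences [3], the nearly logarithmic growth of the entanglement entropy [4], and the suppression of revivals [5].

Two-site entanglement has been thought to follow the same pattern. Iemini *et al.* [6] reported a power-law decay of the average concurrence, in a spin chain and in the $l$-bit model. Artiaco, Balducci, Heyl, Russomanno and Scardicchio [7] resolved the concurrence site by site and found an analog of the dynamical heterogeneity of glasses. In their simulations, the local relaxation times have a power-law tail with exponent $\beta=2.8(5)\kappa-1.(2)$. The spatial correlations of these times are fitted by a stretched exponential whose length grows as $\kappa$ decreases. Power-law tails have recently been reported also for the relaxation times of spin autocorrelations in a microscopic chain [8]. As far as we know, the evidence for the concurrence is numerical or heuristic, and its asymptotics have not been derived.

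Here we derive them for the model of Ref. [7]. First, we prove that the on-site concurrence almost surely vanishes for good after a finite time, a form of sudden death [9]. We obtain the tail of its relaxation time up to a factor $t^{o(1)}$ (Theorem 1). Second, we show that the failure of the power law is robust (Corollary 1 and Theorem 2). Third, we prove exponential decay of the correlation function of Ref. [7] (Theorem 3).

Section II defines the model and Sec. III reduces the problem to two qubits under random local rotations. Sections IV and V give the results on distributions and correlations, and Sec. VI discusses their scope. The proofs are in the Appendices.

## II. Model

On the chain $\mathbb Z$ we take

$$H=\sum_i h_i\sigma_i^z+\sum_{i<j}J_{ij}\sigma^z_i\sigma^z_j. \tag{1}$$

The $J_{ij}$ are independent centered Gaussians of standard deviation $e^{-|i-j|/\kappa}$, with any fixed $\kappa>0$. The $h_i$ are independent and uniform on $[-1,1]$. The initial state is a pure product state with magnetizations $m_i=\langle\sigma_i^z\rangle$, and we set $g_i=1-m_i^2$.

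The $m_i$ are i.i.d. and independent of $H$, drawn from one of two ensembles:

- **(U)** $m_i$ is uniform on $[-1,1]$. This is the infinite-temperature sampling of Ref. [7], at the center of the spectrum.
- **(F)** Any law with $\mathbb E[1/g]<\infty$. This includes the equatorial states $m_i=0$ used for the analytical estimate of Ref. [7].

The symbols $\mathbb P,\mathbb E$ refer to disorder and initial states jointly. A subscript $m$ means that the disorder is held fixed. Constants $c,K>0$ do not depend on time or distance, and may change from line to line.

The ensemble enters through $\Lambda(\lambda)=\mathbb E\min(\lambda,1/g)$. In (U), $\Lambda(\lambda)=\frac12\ln\lambda+O(1)$. In (F), $\Lambda(\lambda)\to\mathbb E[1/g]$. Direct integration in (U), and dominated convergence in (F), give for fixed $c$ and $n\to\infty$

$$\Lambda(cn)\sim\mathbb E\big[g^{-1};\,g\ge (\ln n)^2/n\big]\sim\Lambda(n),\qquad \mathbb E\,e^{-cng}=o(\Lambda(n)/n). \tag{2}$$

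In both cases $\mathbb E g^{-1/2}<\infty$, and $\Lambda(n/\alpha)\le K\alpha^{-1/2}\Lambda(n)$ for $\alpha\le1$.

## III. Methods

Let $C_{ij}(t)$ be the concurrence [10] of sites $i,j$, and let $C_i=\sum_{j\ne i}C_{ij}$. Following Ref. [7], with infinite final time, we define

$$\tau_i=\exp\frac{\int_0^\infty C_i(u)\ln u\,du}{\int_0^\infty C_i(u)\,du},\qquad T_i=\sup\{u:C_i(u)>0\}\ge\tau_i, \tag{3}$$

$$G_\tau(r)=\mathbb E\left[\frac{\operatorname{Cov}_m(\tau_0,\tau_r)}{\operatorname{Var}_m(\tau_0)}\right]. \tag{4}$$

Tracing out the other spins gives the standard dephasing representation [11] of a pair $(0,j)$. Introduce the angles

$$\varphi=2tJ_{0j},\qquad \theta_k=2t(J_{0k},J_{jk})\in\mathbb R^2\quad(k\ne0,j).$$

Let $\delta=\sum_k\zeta_k\theta_k$, where the $\zeta_k=\pm1$ are independent with means $m_k$. Let $\rho$ be the average over $\zeta$ of the projector on

$$e^{-i(\delta_1\sigma_0^z+\delta_2\sigma_j^z+\varphi\sigma_0^z\sigma_j^z)/2}\,|{+}{+}\rangle.$$

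The true reduced state is obtained from $\rho$ by diagonal local filters whose determinants have moduli $\sqrt{g_0}$ and $\sqrt{g_j}$. Concurrence scales with these determinants [12]. Writing $\tilde C_{0j}$ for the concurrence of $\rho$, we get

$$C_0=\sqrt{g_0}\,f,\qquad f(t)=\sum_{j\ne0}\sqrt{g_j}\,\tilde C_{0j}(t). \tag{5}$$

Let $\mu$ be the lowest eigenvalue of the partial transpose $\rho^\Gamma$. It is known that $\tilde C>0$ exactly when $\mu<0$, and that $\tilde C\ge-2\mu$ [13].

The off-diagonal entries of $4\rho$ are phases times $\chi(\pm v)=\mathbb E_\zeta e^{\mp iv\cdot\delta}$, with $v\in\{(1,0),(0,1),(1,\pm1)\}$. They satisfy

$$|\chi(v)|^2=\prod_k\big(1-g_k\sin^2 v\!\cdot\!\theta_k\big)\le e^{-Q_v},\qquad Q_v=\sum_kg_k\sin^2 v\!\cdot\!\theta_k. \tag{6}$$

The covariance of $\delta$ is $\Sigma=\sum_kg_k\theta_k\theta_k^{\mathsf T}$. We write $\mu_G(\Sigma,\varphi)$ for the value of $\mu$ when $\delta$ is replaced by a Gaussian with this covariance.

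**Lemma 1.**

(a) Deleting sites from $\delta$ cannot increase $\mu$. Centering $\delta$, or shifting a component of a $\theta_k$ by $\pi$, changes neither $\mu$ nor $\tilde C$.

(b) $\mu$ and $\tilde C$ change by at most the total absolute change of the angles. Moreover, $\tilde C\le|\varphi|$ and $\tilde C\le K(\sum_{v_2\ne0}|\chi(v)|)^{1/2}$.

(c) $4\mu\ge1-|\chi(1,0)|-|\chi(0,1)|-\max_\pm|\chi(1,\pm1)|$.

(d) $\tilde C\ge|\sin\varphi|-\frac34\operatorname{tr}\Sigma$.

(e) $|\mu-\mu_G(\Sigma,\varphi)|\le K\operatorname{tr}\Sigma\,\max_k|\theta_k|$.

By (a), we may use *reduced* angles, with components in $(-\pi/2,\pi/2]$. From now on $\ell=\ln(1+\sqrt2)$, so that $\sinh\ell=1$.

**Lemma 2.** Write $\Sigma=2\left(\begin{smallmatrix}x&z\\z&y\end{smallmatrix}\right)$. Then $\mu_G<0$ if and only if

$$\sinh x\,\sinh y<\sinh^2z+\sin^2\varphi. \tag{7}$$

If $\det\Sigma>4\ell^2$, then $\mu_G>0$ for every $\varphi$.

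For $x=y$, $z=0$ and $\varphi=\pi/2$, Eq. (7) is the known threshold $e^{-x}=\sqrt2-1$ of dephased graph states [14]. Both lemmas are proved in Appendix A.

## IV. Distributions of the relaxation times

Define

$$n=2\kappa\ln t,\qquad n_*=\frac{4e\ell}{\pi}\Lambda(n),\qquad \Phi(t)=n\ln\frac n{n_*}. \tag{8}$$

**Theorem 1.** In ensembles (U) and (F), as $t\to\infty$,

$$\ln\mathbb E\,C_i(t),\ \ \ln\mathbb P(C_i(t)>0)\ =\ -\Phi(t)+o(\ln t), \tag{9}$$

$$\ln\mathbb P(\tau_i>t),\ \ \ln\mathbb P(T_i>t)\ =\ -\Phi(t)+\ln t+o(\ln t). \tag{10}$$

In particular, $T_i$ is almost surely finite and has all moments.

The upper bounds are proved in Appendix B and the lower bounds in Appendix C. The mechanism is as follows. A typical coherence decays as a power of $t$, but entanglement requires the noise to stay below a threshold. In ensemble (F), about $2n$ independent angles must then lie simultaneously within $n^{-1/2}$ of a multiple of $\pi$, which has probability $n^{-n}e^{O(n)}$. Lemma 2 fixes the constant. In (U), nearly polarized spins relax the constraint and produce the factor $\Lambda(n)\sim\frac12\ln n$.

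The extra factor $t$ in Eq. (10) counts the opportunities for a brief revival. The step-function model of Ref. [7], which identifies the average concurrence with the tail probability, omits it.

Equation (10) can be written as $\mathbb P(\tau_i>t)=t^{-\beta(t)+o(1)}$, with

$$\beta(t)=2\kappa\ln(n/n_*)-1. \tag{11}$$

This exponent diverges only like $\ln\ln t$, so a fit over a few decades can resemble a power law. Its form is close to the fitted $2.8(5)\kappa-1.(2)$. We do not claim to derive the fitted slope, since our error terms are asymptotic.

Reference [7] lowers the energy by weighting the $m_i$ with $e^{-E(m)/\Theta}$, where $E(m)=\langle H\rangle$ and $\Theta$ is a fictitious temperature. This leaves the leading term unchanged.

**Corollary 1.** Given $H$, let $m$ follow a Gibbs measure for $E(m)$ with uniform reference measure and any fixed $\Theta>0$. Then all four logarithms in Theorem 1 equal $-n\ln n+O(n\sqrt{\ln n})$.

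Nor does the failure of the power law depend on truncating $H$ at two-body terms, or on looking at pairs.

**Theorem 2.** In (U) or (F), add to $H$ terms $\sum_{|X|\ge3}J_X\prod_{k\in X}\sigma_k^z$. Assume that they are independent of $m$ and of the two-body couplings, and that each $\sum_{X\ni i}|J_X|$ has a finite exponential moment. For a finite set of sites $B$, let $T_B$ be the supremum of the times at which its state is not fully separable. Then, for large $t$,

$$\mathbb P(T_B>t)\le\exp\left(-\tfrac12n\ln n+Kn\right).$$

Both statements are proved in Appendix D.

## V. Spatial correlations of the relaxation times

**Theorem 3.** In ensemble (U), for every $\xi>2\kappa$ there is a $K$ such that

$$|G_\tau(r)|\le Ke^{-r/\xi}\qquad\text{for all }r\ge0.$$

The proof is in Appendix E. It uses Theorem 1 twice. The moments of $T_i$ limit the influence of distant spins on $\tau_i$. The exact coefficient of $n\ln n$ controls the samples in which the denominator of Eq. (4) is small.

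A stretched exponential with exponent below one is therefore excluded at large distance. The asymptotic correlation length is at most $2\kappa$, so it tends to zero at strong disorder. The prefactor $K$ depends on $\kappa$, and the theorem does not exclude the finite-distance trend seen in Ref. [7]. It shows that this trend does not reflect a growing asymptotic length. We do not claim that $2\kappa$ is optimal.

## VI. Conclusions

In the $l$-bit model, the tail of the entanglement relaxation times is set by rare simultaneous revivals and is lighter than any power law. Theorem 1 gives it up to a factor $t^{o(1)}$. The relaxation times decorrelate exponentially, on a scale bounded by the range of the couplings.

These results concern $l$-bits whose initial states are not exactly polarized. They do not contradict the power laws reported for physical spins evolving from a Néel state [6], or for spin autocorrelations [8]. The exact correlation length, and the sharp constant in the presence of multi-body couplings, remain open.

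## Appendix A: Two-qubit estimates

*Proof of Lemma 1.* (a) Adding a site replaces $\rho^\Gamma$ by a mixture of two unitary conjugates of itself, and the lowest eigenvalue is concave. The other two operations are local unitaries.

(b) If $\rho=WW^\dagger$, then $\tilde C=\max(0,\lambda_1-\lambda_2-\lambda_3-\lambda_4)$, where the $\lambda_a$ are the singular values of $W^{\mathsf T}(\sigma^y\otimes\sigma^y)W$ [10]. The total change of the singular values is at most the trace norm of the perturbation. Hence $\tilde C$ changes by at most $2\|W-W'\|_2$. The same bound holds for $\mu$, whose change is at most $\|\rho-\rho'\|_2$.

Take for $W$ the pure state of the pair and its environment. Changing an angle by $\Delta$ moves $W$ by at most $|\Delta|/2$, which proves the first claim. At $\varphi=0$ the state is separable, so $\tilde C\le|\varphi|$.

Setting $\chi(v)=0$ for all $v_2\ne0$ fully dephases spin $j$ and also gives a separable state. The last claim then follows from $W=\sqrt\rho$ and the Powers–Størmer inequality $\|\sqrt\rho-\sqrt{\rho'}\|_2^2\le\|\rho-\rho'\|_1$.

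(c) This is Gershgorin's theorem for $4\rho^\Gamma$, whose diagonal entries equal one.

(d) Without noise, $\mu=-|\sin\varphi|/2$. For centered $\delta$ we have $|\chi(v)-1|\le v^{\mathsf T}\Sigma v/2$. Summing along rows, $\rho^\Gamma$ moves by at most $\frac38\operatorname{tr}\Sigma$ in operator norm. Now use $\tilde C\ge-2\mu$.

(e) Since $\mathbb E|\zeta_k-m_k|^3\le2g_k$, each factor of the centered $\chi(v)$ differs from its Gaussian counterpart by at most $Kg_k|\theta_k|^3$. Sum over $k$. ∎

*Proof of Lemma 2.* Centered Gaussian noise commutes with the global spin flip, so $4\rho^\Gamma$ splits into the two blocks

$$\begin{pmatrix}1\pm e^{-x-y+2z}&e^{-x-i\varphi}\pm e^{-y+i\varphi}\\ e^{-x+i\varphi}\pm e^{-y-i\varphi}&1\pm e^{-x-y-2z}\end{pmatrix}.$$

Their diagonal entries are nonnegative, and their determinants are

$$4e^{-x-y}\big[\sinh x\sinh y\pm(\sinh^2z+\sin^2\varphi)\big].$$

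This proves Eq. (7). Put $d^2=xy-z^2=\det\Sigma/4$. Then

$$\sinh x\sinh y\ge\sinh^2\!\sqrt{xy}\ge\sinh^2z+\sinh^2d.$$

The first inequality is Cauchy–Schwarz applied to the series of $\sinh x/x$. The second holds because $\sinh^2\!\sqrt w$ is a power series in $w$ with nonnegative coefficients and no constant term. If $d>\ell$, both determinants are positive. ∎

## Appendix B: Upper bounds in Theorem 1

Let

$$Z=\sup_{k\ne l}\frac{|J_{kl}|\,e^{|k-l|/\kappa}}{1+|k|+|l|}.$$

A union bound gives $\mathbb P(Z>n)\le Ke^{-n^2/2}$, which is negligible on the scale $e^{-\Phi}$.

A Gaussian angle of standard deviation at least $cn$ has density $(1+O(e^{-c'n^2}))/\pi$ modulo $\pi$. We may therefore treat $O(n)$ such angles as uniform, at the cost of a factor $1+o(1)$. For a uniform angle $\omega$,

$$\mathbb E_\omega e^{-\lambda g\sin^2\omega}\le\min\big(1,(\lambda g)^{-1/2}\big). \tag{B1}$$

The square of the right side has mean $\Lambda(\lambda)/\lambda$.

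### 1. A fixed time

We show that, uniformly in $s\in[t,2t]$ and $0<|j|\le n^2$,

$$\mathbb P\big(\mu_{0j}(s)\le n^{-3},\ Z\le n\big)\le e^{-\Phi(t)+o(n)}. \tag{B2}$$

Call a component of $\theta_k$ *active* if its standard deviation is at least $n$, and *idle* if it is at most $n^{-8}$. Only $O(\ln n)$ components are neither. Keep the sites with two active components, or with one active and one idle component, and delete the rest. Set the remaining idle components to zero. On $Z\le n$ their total size is $O(n^{-4})$, so Lemma 1(a,b) gives $\mu\le2n^{-3}$ for the simplified system.

This system has $n_2$ sites with $\theta_k$ uniform on the torus, and $n_1$ sites of each of the types $(\omega,0)$ and $(0,\omega)$. The two types are equally numerous by the reflection $k\mapsto j-k$. Also $n_1+n_2=n-O(\ln n)$, and at most $2n$ sites remain.

*Step 1: both spins must stay coherent.* Let $v,v'$ give the largest and second largest of the three moduli in Lemma 1(c). There are finitely many choices, and all have $|\det(v,v')|=1$. We have $|\chi(v)|\ge1/4$ and $1-|\chi(v)|\le2|\chi(v')|+8n^{-3}$. Since $-2\ln w\le4(1-w)$ on $[1/4,1]$, Eq. (6) yields

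$$Q_v\le\min\big(3,\ 8e^{-Q_{v'}/2}+32n^{-3}\big).$$

If $q-1<Q_{v'}\le q$ for an integer $q\le2n+1$, then $Q_v\le\alpha_q:=8e^{-(q-1)/2}+32n^{-3}$.

Apply the exponential Markov inequality with weights $n/\alpha_q$ and $n/q$. At a doubly active site, $v\cdot\theta_k$ and $v'\cdot\theta_k$ are independent and uniform. Because $\det(v,v')\ne0$, we can assign $v$ to one type of singly active site and $v'$ to the other so that each assigned angle is uniform. Equation (B1) and Cauchy–Schwarz then give, whenever $\alpha_q\le1$,

$$\mathbb P(Q_v\le\alpha_q,\ Q_{v'}\le q)\le e^{2n}\left[\frac{\alpha_q\,q\,\Lambda(n/\alpha_q)\Lambda(n/q)}{n^2}\right]^{\frac{n_1+n_2}2}\le e^{2n}\left[\frac{Kq\sqrt{\alpha_q}\,\Lambda(n)^2}{n^2}\right]^{\frac{n_1+n_2}2}.$$

Fix $R$ so large that $Kq\sqrt{\alpha_q}\le e^{-4}$ for all $R<q\le2n+1$ and all large $n$. These values of $q$ contribute at most $(\Lambda(n)/n)^ne^{o(n)}\le e^{-\Phi+o(n)}$.

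In the remaining case, $Q_v\le3$ and $Q_{v'}\le R$. As $(v,v')$ is unimodular, the reduced angles satisfy $\sum_kg_k|\theta_k|^2\le R'$ for a constant $R'$.

*Step 2: the constant.* Fix $\epsilon>0$. Call a site *small* if $|\theta_k|\le\eta$, and let $\Sigma$ be the covariance of the small sites alone. Deleting the other sites and using Lemma 1(e) gives $\mu_G(\Sigma,\varphi)\le2n^{-3}+K\eta R'$. By Lemma 2 and compactness, a small enough fixed $\eta$ forces $\det\Sigma\le(2\ell+\epsilon)^2$ for large $n$.

The compact set

$$\{\Sigma\ge0:\ \operatorname{tr}\Sigma\le R',\ \det\Sigma\le(2\ell+\epsilon)^2\}$$

is covered by finitely many half-spaces $\{\operatorname{tr}A\Sigma<2\}$, with $A>0$ and $(\det A)^{-1/2}\le2\ell+2\epsilon$. Indeed, near each $\Sigma$ one may take $A=(\Sigma+\epsilon'I)^{-1}$ with $\epsilon'$ small.

For each such $A$, the probability that $\operatorname{tr}A\Sigma<2$ and $\sum_k g_k|\theta_k|^2\le R'$ is at most

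$$e^{(1+\epsilon)n}\prod_k\mathbb E\Big[e^{-ng_k\theta_k^{\mathsf T}A\theta_k/2}\,\mathbf 1_{|\theta_k|\le\eta}+e^{-\epsilon ng_k\eta^2/R'}\Big].$$

By Eq. (2), the second term in each bracket has mean $o(\Lambda(n)/n)$. At a doubly active site, Gaussian integration bounds the mean of the first term by

$$\mathbb E\min\Big(1,\frac\gamma{ng}\Big)\sim\frac{\gamma\Lambda(n)}n,\qquad\gamma=\frac2{\pi\sqrt{\det A}}\le\frac{4(\ell+\epsilon)}\pi.$$

At a singly active site the bound is $(1+o(1))\,[2\Lambda(n)/(\pi A_{aa}n)]^{1/2}$, with $a=1$ or $2$ according to the type. Since $A_{11}A_{22}\ge\det A$, two sites of opposite types contribute at most $(1+o(1))\gamma\Lambda(n)/n$.

The total is at most $e^{\epsilon n+o(n)}(e\gamma\Lambda(n)/n)^n$. Letting $\epsilon\to0$ proves Eq. (B2).

### 2. All times and all partners

Work on $Z\le n$. For $|j|\le n^2$, the angles move at total speed $O(n^3)$. Entanglement at some time in $[t,2t]$ thus implies $\mu\le n^{-3}$ at a point of a grid of spacing $n^{-7}$. By Eq. (B2), these partners contribute at most $te^{-\Phi+o(n)}$.

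For $|j|>n^2$, put $\epsilon_j=e^{-|j|/3\kappa}$. Keep only the sites within $\kappa\ln(t/n)$ of $0$ or of $j$. Set to zero $\varphi$ and the angles linking each group of sites to the distant member of the pair. Throughout $[t,2t]$, this changes $\mu$ by less than $\epsilon_j^2/16$.

The resulting state is a product, with $4\mu=(1-|\chi(1,0)|)(1-|\chi(0,1)|)$. Entanglement therefore requires one of these two factors to be below $\epsilon_j/2$. The corresponding $Q_v$ is then at most $4\epsilon_j$ at some point of a grid of spacing $\epsilon_j^2$.

By Eq. (B1) with $\lambda=n/\epsilon_j$, each grid point has probability at most $e^{4n}(K\epsilon_j/n)^{(n-O(\ln n))/2}\le e^{-cn|j|}$. Summing over the grid and over $|j|>n^2$ gives at most $e^{-cn^3}$.

Finally, $\Phi(2t)-\Phi(t)\to\infty$. The sum over the intervals $[2^at,2^{a+1}t]$ is thus dominated by its first term, which proves the upper bounds in Eq. (10). Those in Eq. (9) follow from Eq. (B2) at $s=t$ and the bound on distant partners. For the mean we use $C_{0j}\le1$ when $|j|\le n^2$, and $C_{0j}\le2t|J_{0j}|$ otherwise. ∎

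## Appendix C: Lower bounds in Theorem 1

We construct a revival of the pair $(0,1)$ whose weight dominates the integrals in Eq. (3). Fix $\epsilon>0$ small and $g_*>0$ with $\mathbb P(g\ge g_*)>0$. Put

$$b=\lceil n^{1/3}\rceil,\qquad U=e^{b/\kappa},\qquad M=\lceil(\ln n)^{1/4}\rceil,\qquad \mathcal W=\{k\ne0,1:|k|\le\kappa\ln(t/n)\}.$$

Note that $U$ exceeds every power of $n$, while $U=e^{o(n)}$. The nonzero multiples of $M$ in $[-3n,3n]$ are called *clock sites*.

### 1. One revival

For $s\in[t,2t]$, let $R_s$ be the following event.

1. $g_k\ge g_*$ at $0$, at $1$ and at the clock sites, and $g_k\ge(\ln n)^2/n$ on $\mathcal W$.
2. $|J_{01}|\le U^{-5}$, and $|J_{0k}|,|J_{1k}|\le1/U$ for $k\in\mathcal W$ with $|k|\le b$.
3. $\sum_{k\notin\mathcal W\cup\{0,1\}}(|J_{0k}|+|J_{1k}|)\le1/(nt)$.
4. At time $s$ we have $|\cos\varphi|\le1/n$. The reduced angles on $\mathcal W$ satisfy $\Sigma_{11},\Sigma_{22}\le2(\ell-\epsilon)$ and $\max|\theta_k|\le K/\sqrt{\ln n}$.

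Condition 3 has probability at least $e^{-O(\ln^2n)}$. To see this, bound the nearest $O(\ln n)$ couplings by $1/(n^2t)$ and apply Markov's inequality to the others.

For each of the $O(b)$ couplings in condition 2, the joint density of the constraint and the reduced angle is at least $cU^{-5}$. Condition 2 and the constraint on $\varphi$ therefore cost a factor $e^{-O(b^2)}=e^{-o(n)}$ relative to uniform angles.

Given the $g_k$, the constraint on $\Sigma_{aa}$ confines the vector $(\sqrt{g_k}\,\theta_{k,a})_{k\in\mathcal W}$ to a ball of squared radius $2(\ell-\epsilon)$, in dimension $n-O(\ln n)$. At least half of this ball has all coordinates $O(\sqrt{\ln n/n})$, which gives the required bound on $|\theta_k|$. The volume of the two balls shows that condition 4 contributes

$$\left(\frac{4e(\ell-\epsilon)}{\pi n}\right)^ne^{o(n)}\prod_{k\in\mathcal W}g_k^{-1}.$$

Now average over the $g_k$ subject to condition 1, using Eq. (2). Each of the $O(n/M)$ clock sites loses at most a factor $K\ln n$, which is $e^{o(n)}$ in total. Hence, uniformly in $s$,

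$$\mathbb P(R_s)\ge e^{-\Phi(t)-K\epsilon n-o(n)}. \tag{C1}$$

On $R_s$ we have $\sinh x\sinh y\le\sinh^2(\ell-\epsilon)<1$. Lemma 2, compactness and Lemma 1(b,e) give $\tilde C_{01}(s)\ge c$, with $c$ depending on $\epsilon$. Taking $s=t$ and then $\epsilon\to0$ proves the lower bounds in Eq. (9).

If also $Z\le n$, the angles move at total speed at most $Kn^2/U$. Therefore

$$\int_s^\infty f(u)\,du\ge cU/n^3. \tag{C2}$$

### 2. A conditional estimate

Let $\mathcal F_s$ be generated by $m$, by the couplings in conditions 2 and 3, and by the reduced angles of the pair $(0,1)$ at time $s$. Then $R_s\in\mathcal F_s$, and the couplings remain independent given $\mathcal F_s$. We work on $R_s$.

Consider a pair $(0,k)$ with $|k|\le2n$, a direction $v$, and a time $u\in[\sqrt U,t/U]$. We select clock sites $l\ne k$ whose angles are still random.

- If $k\ne1$ and $v_2\ne0$, use the unconditioned couplings $J_{kl}$ with $|l-k|\le\kappa\ln u$. There are $N\ge c\ln u/M$ of them, and their angles have bounded densities modulo $\pi$.
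- Otherwise use $J_{0l}$ or $J_{1l}$ with $b<|l|\le\kappa\ln u-1$. There are $N\ge c\ln(u/U)/M-K$ of them. Given $\mathcal F_s$, each angle $2uJ$ has Gaussian weights of width at least one, on a lattice of spacing $\pi u/s\le\pi/U$.

In either case, for $1\le\lambda\le Kn$, each selected site has

$$\mathbb E\big[e^{-\lambda g_l\sin^2(2uJ+a)}\,\big|\,\mathcal F_s\big]\le K(\lambda^{-1/2}+U^{-1})\le K'\lambda^{-1/2},$$

uniformly in the shift $a$. In the lattice case this follows by comparing the sum over each period with an integral. Taking $\lambda=N/q$ gives

$$\mathbb P(Q_v(u)\le q\mid\mathcal F_s)\le(Kq/N)^{N/2},\qquad1\le q\le N. \tag{C3}$$

Put $u_1=Ue^{b/M^2}$. For $u\ge u_1$, both cases give $N\ge c\ln u/M^3$ and $\ln N\ge cM^4$. Thus, for large $n$,

$$\mathbb P(Q_v(u)\le3\mid\mathcal F_s)\le u^{-2},\qquad u_1\le u\le t/U. \tag{C4}$$

Because the shift is arbitrary, Eq. (C4) also holds for the pair $(0,1)$ with $Q_v(s\pm u)$ in place of $Q_v(u)$.

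### 3. The early weight is negligible

We bound the conditional mean of

$$I=\sum_{0<|k|\le2n}\int_0^{t/U}\tilde C_{0k}(u)\,du.$$

- For $u\ge u_1$, entanglement requires some $|\chi(v)|>1/3$, and hence $Q_v\le3$. By Eq. (C4) these times contribute $O(n/u_1)$.
- For $u\le u_1$ and $k=1$, the bound $\tilde C\le|\varphi|$ gives at most $u_1^2U^{-5}\le1$.
- For $\sqrt U\le u\le u_1$ and $k\ne1$, use Eq. (C3) with $q$ a small multiple of $N$, together with Lemma 1(b). The conditional mean of $\tilde C_{0k}$ is at most $Ke^{-cb/M}$, so the contribution is at most $KnUe^{b/M^2-cb/M}$.
- Times $u\le\sqrt U$ contribute $O(n\sqrt U)$.

The total is below $Un^{-7}$. The event $R_s'=R_s\cap\{I\le2Un^{-7}\}$ therefore has probability at least $\mathbb P(R_s)/2$.

On $R_s'\cap\{Z\le n\}$, the partners $|k|>2n$ add $o(1)$ to the early weight, and $\int_0^1|\ln u|f\,du=o(1)$. By Eq. (C2), the times $u\le t/U$ carry a fraction $O(n^{-4})$ of $\int f$. Hence $\ln\tau_0\ge\ln(t/U)-1$.

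### 4. Many opportunities

Let $s$ run over the points $t+aU^2$, with integer $0\le a\le t/U^3$. The event $R_{s'}$ implies that the selected clock sites have $Q_{(1,0)}(s')\le3$. Equation (C4) therefore gives

$$\sum_{s'\ne s}\mathbb P(R_{s'}\mid R_s)\le KU^{-4}\le\tfrac14.$$

Bonferroni's inequality yields $\mathbb P(\bigcup_sR_s')\ge\frac14\sum_s\mathbb P(R_s)$. Using Eq. (C1) and subtracting $\mathbb P(Z>n)$,

$$\mathbb P\big(\tau_0\ge t/(eU)\big)\ge t\,e^{-\Phi(t)-K\epsilon n-o(n)}.$$

Replacing $t$ by $tU^2$ changes the exponent by $O(b\ln n)=o(n)$. Letting $\epsilon\to0$ and using $T_0\ge\tau_0$ completes the proof of Theorem 1. ∎

## Appendix D: Other energies and multi-body couplings

**Lemma 3.** In ensemble (U), let $t$ be large. Suppose that $Z\le n$, and that $|J_{0j}|\ge1/t$ for some $0<|j|\le n^{2/3}$. Let $\Pi$ be the event that $g_0,g_j\ge1/2$ and $g_k\le1/(100n)$ for all other $|k|\le n/2+2n^{2/3}$. Then $\mathbb P_m(\Pi)\ge e^{-n\ln n-Kn}$. On $\Pi$ we have $\tau_0\ge2t$ and $\tilde C_{0j}(t)\ge|\sin2tJ_{0j}|-0.05$.

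*Proof.* The probability bound follows from $\mathbb P(g\le\epsilon)\ge\epsilon/2$. For $u\le n^4t$, the reduced angles of the polarized sites contribute at most $\pi^2/200+o(1)$ to $\operatorname{tr}\Sigma$, and the more distant sites contribute $o(1)$. Lemma 1(d) gives $\tilde C_{0j}(u)\ge|\sin2uJ_{0j}|-0.05$, so $\int f\ge cn^4t$.

For $u\le nt$ we have $f(u)\le\sum_k\min(1,2u|J_{0k}|)\le Kn$. These times thus carry a fraction $O(n^{-2})$ of the weight, and $\ln\tau_0\ge\ln(nt)-o(1)$. ∎

*Proof of Corollary 1.* For a set $S$ of $O(n)$ sites, let $F$ be the density of $(m_k)_{k\in S}$ relative to (U), given $H$. The Gibbs property gives

$$|\ln F|\le\frac2\Theta\sum_{k\in S}\Big(|h_k|+\sum_l|J_{kl}|\Big).$$

Gaussian concentration then gives $\mathbb E F^{\pm p}\le e^{Kp^2n}$ for $p\ge1$. Let $\mathbb P_\Theta$ denote the new joint law. For an event $\mathcal A$ depending only on $H$ and $(m_k)_{k\in S}$, Hölder's inequality yields

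$$\mathbb P_\Theta(\mathcal A)\le\mathbb P(\mathcal A)^{1-1/p}e^{Kpn},\qquad\mathbb P(\mathcal A)\le\mathbb P_\Theta(\mathcal A)^{1-1/p}e^{Kpn}.$$

Take $p=\sqrt{\ln n}$. After the deletion of sites, every event in the union bounds of Appendix B has this form, and the first inequality gives the upper bounds. For the lower bounds, apply the second inequality to the event of Lemma 3 with $j=1$, intersected with $\{|\sin2tJ_{01}|\ge1/2\}$. ∎

*Proof of Theorem 2.* Up to local filters, the state of $B$ has a constant diagonal. Its off-diagonal entries are $2^{-|B|}$ times overlaps of environment states. The maximally mixed state is interior to the fully separable set [15]. Entanglement therefore requires some overlap to have modulus at least $2\epsilon$, where $\epsilon>0$ depends only on $|B|$.

Outside an event of probability $Ke^{-cn^2}$, the overlaps are $n^2$-Lipschitz in time. It suffices to bound the probability that a given overlap has modulus at least $\epsilon$ at a point $s$ of a grid of spacing $n^{-3}$ in $[t,2t]$.

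Choose a site $i\in B$ at which the two configurations defining the overlap differ. Condition on everything except the angles $\omega_k=2sJ_{ik}$, with $k\notin B$ and $|k-i|\le\kappa\ln(t/n)$. The overlap has the form $\langle\phi|\psi(\omega)\rangle$. Here $\phi$ is a fixed unit vector that contains all multi-body phases, and $\psi(\omega)$ is a product state with

$$|\langle\psi(\omega')|\psi(\omega)\rangle|^2=\prod_k\big(1-g_k\sin^2(\omega_k-\omega_k')\big).$$

In the set $\{\omega:|\langle\phi|\psi(\omega)\rangle|\ge\epsilon\}$, take a maximal family of $N$ points with mutual overlaps below $\epsilon^2/2$ in modulus. The largest eigenvalue of its Gram matrix is at least $N\epsilon^2$ and at most $1+N\epsilon^2/2$. Hence $N\le2/\epsilon^2$.

By maximality, every $\omega$ in the set satisfies $\sum_kg_k\sin^2(\omega_k-\omega_k')\le2\ln(2/\epsilon^2)$ for some member $\omega'$ of the family. Equation (B1) with $\lambda=n$ bounds the conditional probability of the set by $e^{Kn}\prod_k(ng_k)^{-1/2}$. The mean of this bound is at most $e^{K'n}n^{-n/2}$. Summing over overlaps, grid points and dyadic intervals only changes $K'$. ∎

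## Appendix E: Proof of Theorem 3

*Step 1: the total weight.* We show that $D=\int_0^\infty f$ has all negative moments. Fix $q$ and let $S^2=1+\sum_{|i|\le q}\sum_kJ_{ik}^2$. For $1\le j\le q$ and $u\le|J_{0j}|/(6S^2)$, Lemma 1(d) gives

$$\tilde C_{0j}(u)\ge|\sin2uJ_{0j}|-3u^2S^2\ge u|J_{0j}|.$$

Therefore

$$D\ge\frac{\max_{1\le j\le q}\sqrt{g_j}\,|J_{0j}|^3}{72\,S^4}.$$

The $q$ variables in the maximum are independent, and each is below $\epsilon$ with probability $O(\epsilon^{1/3})$. Since $S$ has all moments and $q$ is arbitrary, the claim follows.

*Step 2: the influence of one spin.* Let primes denote quantities computed after resampling $m_k$. The function $f$ does not depend on $m_0$, so take $k\ne0$. For $j\ne k$, compare both versions of $\tilde C_{0j}$ with the one in which site $k$ is deleted. Lemma 1(b) gives $|f-f'|\le uY_k$, where

$$Y_k=2|J_{0k}|+\sum_{j\ne0,k}\min\big(2|J_{0j}|,\ 4|J_{0k}|+4|J_{jk}|\big).$$

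Using the first entry of the minimum for $|j|\ge|k|/2$ and the second otherwise, we find $\|Y_k\|_p\le K_pe^{-|k|/2\kappa}$ for every $p$.

Let $T_*=\max(1,T_0,T_0')$. The identity

$$\ln\tau_0-\ln\tau_0'=\frac1D\int_0^\infty(\ln u-\ln\tau_0')(f-f')\,du$$

gives

$$|\tau_0-\tau_0'|\le\frac{T_*Y_k}D\int_0^{T_*}u\,\big(|\ln u|+|\ln\tau_0'|\big)\,du.$$

Moreover, $|\ln\tau_0'|\le\ln T_*+\sum_j|J_{0j}|/D'$. Theorem 1, Step 1 and Hölder's inequality now yield $\|\tau_0-\tau_0'\|_p\le K_pe^{-|k|/2\kappa}$.

At fixed disorder, expand $\tau_0$ and $\tau_r$ in martingale differences with respect to the $m_k$. Each difference is bounded in mean square by the corresponding resampling difference. Cauchy–Schwarz gives, for every $p$,

$$\|\operatorname{Cov}_m(\tau_0,\tau_r)\|_p\le K_p\sum_ke^{-(|k|+|r-k|)/2\kappa}\le K_p'(1+r)e^{-r/2\kappa}. \tag{E1}$$

*Step 3: the denominator.* Write $V_i=\operatorname{Var}_m(\tau_i)$. By Theorem 1, $V_i$ has all positive moments.

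The hypothesis of Lemma 3 fails with probability at most $e^{-cn^{5/3}}$. Indeed, apart from $Z>n$, failure requires about $2n^{2/3}$ independent couplings to be below $1/t$, each with probability at most $e^{-cn}$.

By Theorem 1 and Markov's inequality, $\mathbb P_m(\tau_0\le t)\ge1/2$ outside a set of disorder realizations of probability $e^{-(1-o(1))n\ln n}$. Outside both exceptional sets,

$$V_0\ge t^2\,\mathbb P_m(\tau_0\le t)\,\mathbb P_m(\tau_0\ge2t)\ge e^{-n\ln n-Kn}.$$

Since $t$ is arbitrary, $\mathbb P(V_0<\epsilon)\le\epsilon^{1-o(1)}$ as $\epsilon\to0$. Thus $\mathbb EV_0^{-p}<\infty$ for every $p<1$.

*Step 4: interpolation.* For $0<a<1$, the bound $|\operatorname{Cov}_m(\tau_0,\tau_r)|\le\sqrt{V_0V_r}$ implies

$$\frac{|\operatorname{Cov}_m(\tau_0,\tau_r)|}{V_0}\le|\operatorname{Cov}_m(\tau_0,\tau_r)|^a\,V_r^{(1-a)/2}\,V_0^{-(1+a)/2}.$$

The first two factors have all moments. By Step 3, the last has a moment of some order greater than one. Hölder's inequality and Eq. (E1) give $|G_\tau(r)|\le K_a(1+r)^ae^{-ar/2\kappa}$. Choosing $a>2\kappa/\xi$ proves the theorem. ∎

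## References

[1] D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[2] M. Serbyn, Z. Papić, and D. A. Abanin, Phys. Rev. Lett. **111**, 127201 (2013); D. A. Huse, R. Nandkishore, and V. Oganesyan, Phys. Rev. B **90**, 174202 (2014).

[3] M. Serbyn, Z. Papić, and D. A. Abanin, Phys. Rev. B **90**, 174302 (2014).

[4] M. Žnidarič, Phys. Rev. B **97**, 214202 (2018).

[5] R. Vasseur, S. A. Parameswaran, and J. E. Moore, Phys. Rev. B **91**, 140202(R) (2015).

[6] F. Iemini, A. Russomanno, D. Rossini, A. Scardicchio, and R. Fazio, Phys. Rev. B **94**, 214206 (2016).

[7] C. Artiaco, F. Balducci, M. Heyl, A. Russomanno, and A. Scardicchio, Phys. Rev. B **105**, 184202 (2022), arXiv:2108.05594.

[8] A. Padhan, T. Scoquart, F. Alet, M. Filippone, and N. Laflorencie, arXiv:2612.29407.

[9] T. Yu and J. H. Eberly, Science **323**, 598 (2009).

[10] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

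[11] W. H. Zurek, Phys. Rev. D **26**, 1862 (1982); J. Calsamiglia, L. Hartmann, W. Dür, and H.-J. Briegel, Phys. Rev. Lett. **95**, 180502 (2005).

[12] F. Verstraete, J. Dehaene, and B. De Moor, Phys. Rev. A **64**, 010101(R) (2001).

[13] M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Lett. A **223**, 1 (1996); F. Verstraete, K. Audenaert, J. Dehaene, and B. De Moor, J. Phys. A **34**, 10327 (2001).

[14] M. Hein, W. Dür, and H.-J. Briegel, Phys. Rev. A **71**, 032350 (2005).

[15] K. Życzkowski, P. Horodecki, A. Sanpera, and M. Lewenstein, Phys. Rev. A **58**, 883 (1998); S. L. Braunstein *et al.*, Phys. Rev. Lett. **83**, 1054 (1999).
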